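# OPTIMAL RATES OF CONVERGENCE UNDER SUBGEOMETRIC DRIFT CONDITIONS

Claude

*Autonomous unpublished manuscript*

We determine all the rates of convergence implied by the drift condition $PV+\phi\circ V\le V+b\mathbf 1_C$ of Douc, Fort, Moulines and Soulier [*Ann. Appl. Probab.* **14** (2004) 1353–1377], in every norm whose weight is a nondecreasing function of $V$. The answer is expressed through the iterates of the inverse of $v\mapsto v-\phi(v)$. Under unchanged hypotheses, it improves the constant in the exponent of the subexponential rates in weighted norms, and it can improve the total variation rate by a stretched exponential factor. The worst-case dependence on the starting point is identified as well. We apply the result to nonlinear autoregressions and to reflected random walks, for which the new exponent is exact.

## 1. Introduction

Consider a Markov chain $(\Phi_n,n\ge0)$ on a measurable space $(\mathsf X,\mathcal B(\mathsf X))$, with kernel $P$ and stationary distribution $\pi$. For a signed measure $\xi$ and a function $f\ge0$, write $\|\xi\|_f:=|\xi|(f)$ and $\|\xi\|:=|\xi|(\mathsf X)$. We are interested in the pairs $(r,f)$ for which

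$$\lim_{n\to\infty}r(n)\|P^n(x,\cdot)-\pi\|_f=0.\tag{1.1}$$

Our terminology follows Meyn and Tweedie (1993), and $\tau_B:=\inf\{n\ge1:\Phi_n\in B\}$.

For rates slower than geometric, Nummelin and Tuominen (1983) and Tuominen and Tweedie (1994) derived (1.1) from moments of return times. Jarner and Roberts (2002) obtained polynomial rates from a single drift inequality, and Douc, Fort, Moulines and Soulier (2004), henceforth DFMS, extended this to general subgeometric rates. To recall their result, fix once and for all a concave, nondecreasing, differentiable function $\phi:[1,\infty)\to(0,\infty)$ with $\lim_{v\to\infty}\phi'(v)=0$.

CONDITION $\mathbf D(\phi,V,C)$. The measurable function $V:\mathsf X\to[1,\infty)$ and the set $C$ satisfy, for some $b<\infty$,
$$PV+\phi\circ V\le V+b\mathbf 1_C.$$

We call $(P,V)$ a *$\phi$-chain* if $P$ is $\psi$-irreducible and aperiodic and $\mathbf D(\phi,V,C)$ holds for a petite set $C$ on which $V$ is bounded. A function $V$ with infinite values is handled by restriction to the absorbing set $\{V<\infty\}$. Put
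$$H(v):=\int_1^v\frac{du}{\phi(u)},\qquad r_\phi:=\phi\circ H^{-1}.$$

THEOREM 1.1 (DFMS, Theorem 2.8). *Let $(P,V)$ be a $\phi$-chain. Let $\Psi_1,\Psi_2$ be ultimately nondecreasing, one of them unbounded, with $\Psi_1(s)\Psi_2(t)\le s+t$. Set $r:=\Psi_1\circ r_\phi$ and $f:=\Psi_2\circ\phi\circ V$. Then (1.1) holds for all $x$. If $\lambda,\mu$ are probability measures integrating $V$ and $B$ is accessible, then*
$$\mathbb E_\lambda\Big[\sum_{n<\tau_B}r(n)f(\Phi_n)\Big]<\infty,\qquad \sum_{n\ge0}r(n)\iint\lambda(dx)\mu(dy)\|P^n(x,\cdot)-P^n(y,\cdot)\|_f<\infty.$$

The rate $r_\phi$ and the interpolation by Young's inequality have remained the standard tools. Douc, Fort and Guillin (2009) carried them to continuous time. Douc, Moulines and Soulier (2007) and Andrieu, Fort and Vihola (2015) obtained computable constants, at the price, for general chains, of multiplying $\phi$ by a constant smaller than one. Hairer (2016) gives continuous-time total variation bounds of the form $V(x)/H^{-1}(t)+1/r_\phi(t)$, and Cañizo and Mischler (2023) develop a constructive analytic approach. Lower bounds for a given process, under additional hypotheses, appear in Hairer (2016) and Brešar and Mijatović (2024).

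We show that neither $r_\phi$ nor the interpolation is optimal in general, and we find what replaces them. Let $G$ be the inverse of $v\mapsto v-\phi(v)$, let $G_n$ be its $n$th iterate and put $\phi_n:=\phi\circ G_n$. For a positive sequence $r$ and a positive nondecreasing function $\Psi$, we prove that *(1.1) holds with $f=\Psi\circ V$ for every $\phi$-chain if and only if*

$$\sup_{n\ge0,\;v\ge1}\frac{r(n)\Psi(v)}{\phi_n(v)}<\infty.\tag{1.2}$$

Thus the best rate in the $\Psi\circ V$-norm is

$$r^*_\Psi(n):=\inf_{v\ge1}\frac{\phi_n(v)}{\Psi(v)}.\tag{1.3}$$

For example, let $\phi(v)=av/\log^\alpha v$ for large $v$, with $a,\alpha>0$, and put $\gamma:=1/(1+\alpha)$ and $\kappa:=(a/\gamma)^\gamma$. The rates compare as follows.

| Norm | Theorem 1.1 | Optimal rate |
|---|---|---|
| $V^p$, $0<p<1$ | $\exp\{(1-p+o(1))\kappa n^\gamma\}$ | $\exp\{((1-p^{1/(1-\gamma)})^{1-\gamma}+o(1))\kappa n^\gamma\}$ |
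| Total variation | $r_\phi(n)$ | $r_\phi(n)\exp\{(\tfrac12\gamma\kappa^2+o(1))n^{2\gamma-1}\}$ |

The first improvement is strict for all $\alpha$ and $p$. For $\alpha=1$ and $p=1/2$, it replaces $1/2$ by $\sqrt3/2$. The second gains an unbounded factor when $\alpha<1$.

The closest earlier result known to us is due to Sarantsev (2020). For stochastically ordered continuous-time processes on the half-line, with $C=\{0\}$, he allows any rate and weight whose product is at most $H^{-1}(t+H\circ V)$. In that setting this already goes beyond Young's inequality. His bound on the distance to $\pi$ assumes $\pi(V)<\infty$, whereas we need neither this moment nor an order structure.

Three other ideas should be credited. The functions $G_n\circ V$ are discrete counterparts of the drift functions in Proposition 2.1 of DFMS. Forward iterates of $v\mapsto v-\phi(v)$ were combined with Jensen's inequality, for convex $\phi$, by Kötzing and Witt (2020). Applying the drift inequality directly to $|\xi P^n|$, without coupling, follows Cañizo and Mischler (2023).

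Section 2 leads to the main result, Theorem 2.7, proves its converse, Theorem 2.8, and evaluates the rates for the usual functions $\phi$. Section 3 treats two models.

## 2. Main result

### 2.1. Rate of convergence in total variation

We start with the properties of $G$. Write $S(v):=v-\phi(v)$, $G_0(v):=v$ and
$$\ell(n):=G_n(1)/\phi_n(1).$$

LEMMA 2.1. *There is a constant $L\ge1$, depending only on $\phi$, such that the following hold.*

(i) *For $v\ge1$, the equation $S(w)=v$ has a unique solution $w=G(v)$, and $S(w)\ge v$ if and only if $w\ge G(v)$. Each $G_n$ is increasing, concave and differentiable, and $G_{n+1}=G_n+\phi_{n+1}$. For fixed $v$, the ratio $G_{n+1}'(v)/G_n'(v)$ is at least $1$ and tends to $1$.*

(ii) *For $1\le v\le w$, we have $G(v)\le Lv$, $G'(v)\le L$ and $\phi(w)/w\le L\phi(v)/v$. In particular, $\phi_n\le\phi_{n+1}\le L^2\phi_n$.*

(iii) *For all $n\ge0$, we have $\phi\,G_n'\le L\phi_n$ and $\phi_{n+1}\le\phi_1G_n'$.*

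(iv) *We have $\ell(n)\to\infty$. Let $\eta:=(1\wedge\phi(1))/(2L)$. If $d$ is an integer and $0\le d\le\eta\ell(n)$, then $d\le n$ and $\phi_n\le2L\phi_{n-d}$.*

PROOF. (i) The function $S$ is convex, tends to infinity and satisfies $S(1)<1$. It therefore crosses each level $v\ge1$ exactly once, with positive derivative. Its inverse $G$ is increasing and concave, and $G'=1/(1-\phi'\circ G)\ge1$. Composition preserves monotonicity and concavity.

From $G(v)=v+\phi(G(v))$ we get $G_{n+1}=G_n+\phi_{n+1}$, hence $G_n\ge1+n\phi(1)$. Thus $G_{n+1}'(v)/G_n'(v)=G'(G_n(v))\to1$.

(ii) Take $L:=\max\{G(1),G'(1),\phi'(1)/\phi(1)\}$. The bounds on $G$ and $G'$ follow from concavity. Moreover,
$$v\phi'(v)\le\phi(v)-\phi(1)+\phi'(1)\le L\phi(v),$$
so $\phi(w)\le\phi(v)+\phi'(v)(w-v)\le L\phi(v)w/v$.

(iii) Since $\phi_{n+1}(v)=G_n(G(v))-G_n(v)$ and $G(v)-v=\phi_1(v)$, concavity gives
$$\phi_1(v)G_n'(G(v))\le\phi_{n+1}(v)\le\phi_1(v)G_n'(v).$$
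It remains to use $G_{n+1}'(v)\le LG_n'(G(v))$ and $\phi\le\phi_1$. The first claim is trivial for $n=0$.

(iv) We have $\ell(n)\to\infty$ because $\phi(v)/v\to0$. Also $\ell(n)\le n+1/\phi(1)$, so $d\le(n+1)/2$, which forces $d\le n$. By (ii), $\ell(n)\phi_n(v)\le LG_n(v)$. Hence
$$G_{n-d}(v)\ge G_n(v)-d\phi_n(v)\ge G_n(v)/2,$$
and a second use of (ii) proves the claim. $\square$

Irreducibility, aperiodicity and petiteness will enter the convergence bounds through a single constant. Let $\mathcal N$ be the Banach space of signed measures $\xi$ with $\xi(\mathsf X)=0$ and $\|\xi\|_V<\infty$. For $b,K\ge0$, let $\mathcal M(b,K)$ be the class of pairs $(P,V)$ such that

$$PV\le S\circ V+b\qquad\text{and}\qquad\sum_{n\ge0}\|\xi P^n\|\le K\|\xi\|_V\quad\text{for all }\xi\in\mathcal N.\tag{2.1}$$

LEMMA 2.2. (i) *Every $\phi$-chain belongs to some class $\mathcal M(b,K)$.*

(ii) *Suppose that $PV\le V-a_1\mathbf 1_{C^c}+a_2\mathbf 1_C$ with $a_1>a_2\ge0$. Suppose also that, for some $m\ge1$ and $\epsilon>0$, $\|P^m(x,\cdot)-P^m(y,\cdot)\|\le2(1-\epsilon)$ for all $x,y\in C$. Then the second inequality in (2.1) holds with*
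$$K=\frac{2+(a_1+a_2)m/\epsilon}{a_1-a_2}.$$

PROOF. (i) By Theorem 1.1 with $r=r_\phi$ and $f=1$, the series in (2.1) is finite for every $\xi\in\mathcal N$. Its partial sums are continuous seminorms on $\mathcal N$, so the uniform boundedness principle provides $K$.

(ii) This is a variant of an argument of Cañizo and Mischler (2023). Write the Jordan decomposition of $\zeta\in\mathcal N$ as $t(\lambda-\mu)$, where $\lambda,\mu$ are probability measures. Since $\lambda(C)\mu(C)\ge\lambda(C)+\mu(C)-1$,
$$\|\zeta P^m\|\le2t\{1-\epsilon\lambda(C)\mu(C)\}\le\|\zeta\|-\epsilon\{|\zeta|(C)-|\zeta|(C^c)\}.$$
Put $x_n:=|\xi P^n|(C)$ and $y_n:=|\xi P^n|(C^c)$. Taking $\zeta=\xi P^n$ and summing gives $\sum_{n<N}(x_n-y_n)\le m\|\xi\|/\epsilon$. The drift inequality and $|\xi P^{n+1}|\le|\xi P^n|P$ give $\sum_{n<N}(a_1y_n-a_2x_n)\le\|\xi\|_V$. We conclude with the identity
$$(a_1-a_2)(x_n+y_n)=2(a_1y_n-a_2x_n)+(a_1+a_2)(x_n-y_n).\qquad\square$$

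The next definition lets us treat distances and return times together. A sequence $(\mu_n)$ of finite positive measures with $\mu_0(V)<\infty$ is *$K$-admissible* if

$$\mu_{n+1}\le\mu_nP,\qquad\sum_{n\ge0}\mu_n(\mathsf X)\le K\mu_0(V),\tag{2.2}$$

and, for all $n\ge0$, $k\ge1$ and $M\ge1$,

$$\mu_{n+k}(\mathsf X)\le\frac{2KM}{k}\mu_n(\mathsf X)+2\mu_n(V>M).\tag{2.3}$$

LEMMA 2.3. (i) *If $(P,V)\in\mathcal M(b,K)$ and $\xi\in\mathcal N$, then $\mu_n:=|\xi P^n|$ is $K$-admissible.*

(ii) *If $(P,V)$ is a $\phi$-chain and $B$ is accessible, there is $K_B$ such that $\mu_n:=\mathbb P_\lambda(\Phi_n\in\cdot\,,\tau_B>n)$ is $K_B$-admissible whenever $\lambda(V)<\infty$.*

PROOF. (i) Only (2.3) needs an argument. Put $\zeta:=\xi P^n$ and $D:=\{V\le M\}$. If $D$ is empty, the bound is trivial. Otherwise pick $x_0\in D$ and set $\zeta':=\mathbf 1_D\zeta-\zeta(D)\delta_{x_0}\in\mathcal N$. Then $\|\zeta'\|_V\le2M\|\zeta\|$. Also $\|\zeta-\zeta'\|\le2|\zeta|(D^c)$, because $\zeta(D)=-\zeta(D^c)$. Since $\|\zeta'P^k\|$ is nonincreasing in $k$, it is at most $K\|\zeta'\|_V/k$. This gives (2.3).

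(ii) Theorem 11.3.11 of Meyn and Tweedie (1993) yields $\phi(1)\mathbb E_x[\tau_B]\le V(x)+c(B)$ for all $x$, with $c(B)<\infty$. Hence $\mathbb E_x[\tau_B]\le K_BV(x)$ for some $K_B$, and (2.2) follows. For (2.3), write $\mu_{n+k}(\mathsf X)=\int\mu_n(dx)\mathbb P_x(\tau_B>k)$ and apply Markov's inequality on $\{V\le M\}$. $\square$

From here to the end of Section 2.2, $c$ denotes a finite constant that depends only on $(\phi,b,K)$ and may change from line to line. The following proposition gives the rate $\phi_n(1)$ in total variation.

PROPOSITION 2.4. *If $PV\le S\circ V+b$ and $(\mu_n)$ is $K$-admissible, then*
$$\sum_{n\ge0}\phi_n(1)\mu_n(\mathsf X)\le c\mu_0(V).$$

PROOF. For bounded $\phi$ this follows from (2.2). Otherwise put $Q:=4(b+2)$ and choose $M\ge1$ with $\phi(M)\ge LQ$. Set $\beta_n:=G_n'(M)$. By Lemma 2.1, $(\beta_n)$ is nondecreasing, $\beta_{n+1}/\beta_n\to1$, and

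$$Q\beta_n\le\phi_n(M),\qquad\phi_n(1)\le\phi_1(M)\beta_n.\tag{2.4}$$

We linearize $G_n$ below $M$, so that $b$ becomes small compared with the drift. Define on $\mathbb R$
$$U_n(v):=\begin{cases}\beta_nv,&v\le M,\\ \beta_nM+G_n(v)-G_n(M),&v>M.\end{cases}$$
This function is increasing, concave and $\beta_n$-Lipschitz, and $U_0(v)=v$. Jensen's inequality gives
$$P(U_{n+1}\circ V)\le U_{n+1}\circ S\circ V+b\beta_{n+1}.$$

If $v>G(M)$, then $S(v)>M$ and $G_{n+1}(S(v))=G_n(v)$, so
$$U_{n+1}(S(v))=U_n(v)+M(\beta_{n+1}-\beta_n)-\phi_{n+1}(M).$$
If $1\le v\le G(M)$, then $S(v)\le v\wedge M$, so
$$U_{n+1}(S(v))\le\beta_{n+1}(v\wedge M)\le U_n(v)+M(\beta_{n+1}-\beta_n).$$

Put $m_n:=\mu_n(\mathsf X)$ and $y_n:=\mu_n(V>G(M))$. We integrate these inequalities against $\mu_n$. All the integrals are finite, since $\mu_n(V)\le\mu_0(V)+nbm_0$. Using $\mu_{n+1}\le\mu_nP$ and (2.4), and summing, we find

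$$Q\sum_{n<N}\beta_{n+1}y_n\le\mu_0(V)+\sum_{n<N}\{b\beta_{n+1}+M(\beta_{n+1}-\beta_n)\}m_n.\tag{2.5}$$

Fix a positive integer $k\ge4KG(M)$. By (2.3) at the level $G(M)$,
$$y_n\ge\tfrac14m_n-\tfrac12(m_n-m_{n+k}).$$
Shifting the index and discarding nonpositive terms gives
$$\sum_{n<N}\beta_{n+1}(m_n-m_{n+k})\le\sum_{n<N}(\beta_{n+1}-\mathbf 1_{\{n\ge k\}}\beta_{n+1-k})m_n.$$
Substitution in (2.5) yields $\sum_{n<N}\omega_n\beta_{n+1}m_n\le\mu_0(V)$, where
$$\omega_n:=2-M\Big(1-\frac{\beta_n}{\beta_{n+1}}\Big)-\frac Q2\Big(1-\mathbf 1_{\{n\ge k\}}\frac{\beta_{n+1-k}}{\beta_{n+1}}\Big).$$

The sequence $(\omega_n)$ depends only on $(\phi,b,K)$ and tends to $2$. The finitely many terms with $\omega_n<1$ are controlled by $m_n\le\mu_0(V)$. Therefore $\sum_n\beta_{n+1}m_n\le c\mu_0(V)$, and (2.4) completes the proof. $\square$

### 2.2. Rate of convergence in weighted norms

Instead of interpolating, we study the array $\mu_n(G_j\circ V)$. By the drift condition, it is almost nonincreasing along the diagonals. Its increments in $j$ are the quantities we want to bound.

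PROPOSITION 2.5. *Under the assumptions of Proposition 2.4,*

$$\sup_{n\ge0}\mu_n(G_n\circ V)\le c\mu_0(V).\tag{2.6}$$

*Moreover, for every finite or infinite sequence of integers $n_0\le n_1\le\cdots$ with $n_d\ge d$,*

$$\sum_d\mu_{n_d}(\phi_{n_d-d}\circ V)\le c\mu_0(V).\tag{2.7}$$

PROOF. Put $b':=G(1+b)$. Concavity gives $G(s+b)\le G(s)+b'-G(1)$ for $s\ge1$. Apply this with $s=S(V)\vee1$, for which $G(s)=V\vee G(1)$. We obtain $G(PV)\le V+b'$. By Jensen's inequality and Lemma 2.1(iii), for $j\ge0$,
$$P(G_{j+1}\circ V)\le G_j(V+b')\le G_j\circ V+b'G_j'(1)\le G_j\circ V+c\phi_j(1).$$

The numbers $Z(n,j):=\mu_n(G_j\circ V)$ are finite, and it follows that

$$Z(n+1,j+1)\le Z(n,j)+e_n\qquad\text{for }0\le j\le n+1,\tag{2.8}$$

where $e_n:=c\phi_{n+1}(1)\mu_n(\mathsf X)$. Proposition 2.4 and Lemma 2.1(ii) show that $\sum_ne_n\le c\mu_0(V)$. Iterating (2.8) from $(0,0)$ proves (2.6).

For (2.7), set $j_d:=n_d-d\ge0$. Since $G_{j+1}-G_j=\phi_{j+1}\ge\phi_j$,
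$$\mu_{n_d}(\phi_{j_d}\circ V)\le Z(n_d,j_d+1)-Z(n_d,j_d).$$
The points $(n_d,j_d)$ and $(n_{d+1},j_{d+1}+1)$ lie on the same diagonal, as do $(0,1)$ and $(n_0,j_0+1)$. Thus (2.8) gives
$$Z(n_{d+1},j_{d+1}+1)\le Z(n_d,j_d)+\sum_{n_d\le n<n_{d+1}}e_n,\qquad Z(n_0,j_0+1)\le Z(0,1)+\sum_{n<n_0}e_n.$$
By telescoping, every partial sum in (2.7) is at most $Z(0,1)+\sum_ne_n$. Finally, $Z(0,1)\le L\mu_0(V)$. $\square$

Different choices of $(n_d)$ give different estimates. One of them involves a nonnegative sequence $(\theta_n)$ such that

$$\Theta_n:=\theta_0+\dots+\theta_n\le\ell(n)\qquad\text{for all }n\ge0.\tag{2.9}$$

PROPOSITION 2.6. *Under the assumptions of Proposition 2.4, the following hold.*

(i) *The sums $T_n:=\sum_{k\ge n}\mu_k(\phi_n\circ V)$ satisfy $T_n\le c\mu_0(V)$ and $T_n\to0$.*

(ii) *If (2.9) holds, then $\sum_n\theta_n\mu_n(\phi_n\circ V)\le c\mu_0(V)$.*

PROOF. (i) The bound is (2.7) with $n_d=n+d$. Suppose that $T_n>\epsilon>0$ for infinitely many $n$. Since $\ell(n)\to\infty$, we can choose successive disjoint finite intervals of integers $I_1,I_2,\dots$, with left endpoints $p_i$, such that
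$$\sum_{k\in I_i}\mu_k(\phi_{p_i}\circ V)>\epsilon,\qquad d_i:=|I_1|+\dots+|I_{i-1}|\le\eta\ell(p_i).$$
Enumerate their union as $n_0<n_1<\cdots$. When $n_d\in I_i$, we have $n_d-d=p_i-d_i$. By Lemma 2.1(iv), each interval contributes at least $\epsilon/(2L)$ to the sum in (2.7). This contradicts the finiteness of that sum.

(ii) Put $\Theta_{-1}:=0$ and fix $u\in[0,1)$. For each integer $d\ge0$ with $d+u<\eta\sup_n\Theta_n$, define $n_d$ by
$$\eta\Theta_{n_d-1}\le d+u<\eta\Theta_{n_d}.$$
This sequence is nondecreasing, and $d\le\eta\ell(n_d)$. Lemma 2.1(iv) and (2.7) give
$$\sum_d\mu_{n_d}(\phi_{n_d}\circ V)\le c\mu_0(V).$$
The integral of the left-hand side over $u\in[0,1)$ equals $\eta\sum_n\theta_n\mu_n(\phi_n\circ V)$. $\square$

We can now state the main result. For a nondecreasing function $\Psi:[1,\infty)\to(0,\infty)$ and $u\ge1$, define
$$\Gamma_\Psi(n,u):=\sup_{v\ge1}\Psi(v)\Big\{\frac1{\phi_n(v)}+\min\Big(1,\frac u{G_n(v)}\Big)\Big\}.$$
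For a sequence $(\theta_n)$ satisfying (2.9), define
$$h_n:=\phi_n(1)+\phi\circ V+\theta_n\,\phi_n\circ V.$$

THEOREM 2.7. *Let $(P,V)\in\mathcal M(b,K)$; in particular, $(P,V)$ may be any $\phi$-chain. Then $P$ has a unique invariant probability measure $\pi$, and the following hold with a constant $c$ depending only on $(\phi,b,K)$.*

(i) *For every probability measure $\lambda$ with $\lambda(V)<\infty$,*
$$\sup_n\|\lambda P^n-\pi\|_{\phi_n\circ V}\le c\lambda(V),\qquad\lim_n\|\lambda P^n-\pi\|_{\phi_n\circ V}=0.$$
*In particular, (1.2) implies (1.1) with $f=\Psi\circ V$, for every $x$.*

(ii) *For all $n$, $x$ and $\Psi$,*
$$\|P^n(x,\cdot)-\pi\|_{\Psi\circ V}\le c\,\Gamma_\Psi(n,V(x)).$$

(iii) *For every $\xi\in\mathcal N$,*
$$\sup_n\|\xi P^n\|_{G_n\circ V}+\sum_{n\ge0}\|\xi P^n\|_{h_n}\le c\|\xi\|_V.$$

(iv) *If $(P,V)$ is a $\phi$-chain and $B$ is accessible, there is $c_B<\infty$ such that, for every probability measure $\lambda$,*
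$$\mathbb E_\lambda\Big[\sum_{n<\tau_B}h_n(\Phi_n)\Big]\le c_B\lambda(V).$$

PROOF. For an admissible sequence, the three terms of $\sum_n\mu_n(h_n)$ are bounded respectively by Proposition 2.4, by Proposition 2.6(i) with $n=0$ and by Proposition 2.6(ii). Together with (2.6) and Lemma 2.3, this proves (iii) and (iv).

For (i), take $\xi:=\lambda-\lambda P$, so that $\|\xi\|_V\le(2+b)\lambda(V)$. By (2.1), the sequence $\lambda P^n$ converges in total variation to an invariant probability measure $\pi$ that does not depend on $\lambda$. Uniqueness follows by integrating $P^n(x,\cdot)\to\pi$ against any invariant probability measure. Since
$$\lambda P^n-\pi=\sum_{k\ge n}\xi P^k,$$
the norm in (i) is at most the sum $T_n$ associated with $\mu_k=|\xi P^k|$. Proposition 2.6(i) proves both claims.

For (ii), put $u:=V(x)$ and assume that $\Gamma:=\Gamma_\Psi(n,u)$ is finite. Then $\Psi\le\Gamma\phi_n$ and $\Psi\le\Gamma\max(1,G_n/u)$. Hence
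$$\Psi\le\Gamma\{1+\min(\phi_n,G_n/u)\}.$$
Choose $x_0$ with $V(x_0)\le1+\inf V$. The triangle inequality gives
$$\|P^n(x,\cdot)-\pi\|_{\Psi\circ V}\le\Gamma\Big\{2+u^{-1}\|(\delta_x-\delta_{x_0})P^n\|_{G_n\circ V}+\|P^n(x_0,\cdot)-\pi\|_{\phi_n\circ V}\Big\}.$$
The second term in braces is at most $c$ by (iii), because $V(x_0)\le2u$. If $\phi$ is bounded, the third is at most $2\sup\phi$. If $\phi$ is unbounded, the drift inequality gives $\phi(V(x_0))\le b+1$. Then $V(x_0)\le c$, and (i) bounds the third term. $\square$

REMARK 1. Suppose that $\mathbf D(\phi,V,C)$ holds, that $P^m(x,\cdot)\ge\epsilon\nu$ on $C$ for a probability measure $\nu$, and that $\inf_{C^c}\phi\circ V>b$. With $m=1$, this covers the homogeneous case of Andrieu, Fort and Vihola (2015). By Lemma 2.2(ii), $c$ then depends only on $\phi$, $b$, $m$, $\epsilon$ and this infimum. Thus bounds that are uniform over a family of kernels do not require shrinking $\phi$.

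### 2.3. Optimality

The extremal chains make one large jump and then descend deterministically along an orbit of $S$.

THEOREM 2.8. *Let $\Psi$ be positive and nondecreasing.*

(i) *If a positive sequence $r$ violates (1.2), there are a $\phi$-chain on a countable space and a state $o$ such that*
$$\limsup_nr(n)\|P^n(o,\cdot)-\pi\|_{\Psi\circ V}=\infty.$$

(ii) *There are positive constants $b_0,K_0,c_0$, depending only on $\phi$, such that, for all $n\ge1$ and $u\ge1$,*
$$\sup\|P^n(x,\cdot)-\pi\|_{\Psi\circ V}\ge c_0\Gamma_\Psi(n,u).$$
*The supremum is over the $\phi$-chains in $\mathcal M(b_0,K_0)$ and their states $x$ with $V(x)\le u$.*

(iii) *If $\theta_n\ge0$ and $\Theta_n/\ell(n)$ is unbounded, there are a $\phi$-chain and $\xi\in\mathcal N$ such that $\sum_n\theta_n\|\xi P^n\|_{\phi_n\circ V}=\infty$.*

PROOF. Put $\sigma:=(1\wedge\phi(1))/2$. Consider at most countably many integers $N_i\ge1$ and real numbers $v_i\ge1$ and $\sigma_i\ge0$, with $\sum_i\sigma_i\le\sigma$. The state space consists of a point $o$ and, for each $i$, a branch $\{(i,k):1\le k\le N_i\}$. Set
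$$V(o):=1,\qquad V(i,k):=G_{N_i+1-k}(v_i),\qquad q_i:=\sigma_i/G_{N_i}(v_i).$$
From $o$, the chain jumps to $(i,1)$ with probability $q_i$ and otherwise stays at $o$. From $(i,k)$, it moves to $(i,k+1)$ if $k<N_i$ and to $o$ if $k=N_i$.

We have $PV\le S\circ V$ off $o$, $PV(o)\le1+\sigma$ and $P(o,o)\ge1/2$. This is therefore a $\phi$-chain with $C=\{o\}$ and $b_0:=\phi(1)+\sigma$. Lemma 2.2(ii), with $a_1=\phi(1)$, $a_2=\sigma$ and $m=\epsilon=1$, provides a constant $K_0$ depending only on $\phi$. The stationary distribution satisfies $\pi(i,k)=q_i\pi(o)$. Since $G_N\ge N\phi(1)$,
$$1/\pi(o)=1+\sum_iq_iN_i\le3/2.$$

Given $n_i\ge0$ and $v_i$, we choose $N_i$ as follows. Put $w:=G_{n_i}(v_i)$, let $j\ge1$ be the first integer with $G_j(w)\ge2w$, and take $N_i:=n_i+j$. Then $G_j(w)\le2Lw$, and Lemma 2.1(ii) gives
$$G_{N_i}(v_i)=G_j(w)\le2\{G_j(w)-w\}\le2j\phi_j(w)\le4L^2j\,\phi_{n_i}(v_i).$$
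The last $j$ states of the branch cannot be reached from $o$ in $n_i$ steps, and $V\ge v_i$ on them. Consequently,

$$\|P^{n_i}(o,\cdot)-\pi\|_{\Psi\circ V}\ge jq_i\pi(o)\Psi(v_i)\ge\frac{\sigma_i}{6L^2}\,\frac{\Psi(v_i)}{\phi_{n_i}(v_i)}.\tag{2.10}$$

(i) By Lemma 2.1(ii), $\sup_v\Psi(v)/\phi_n(v)$ is finite for all $n$ or for none. In either case, the failure of (1.2) provides $n_1<n_2<\cdots$ and $v_i$ with $r(n_i)\Psi(v_i)/\phi_{n_i}(v_i)\ge4^i$. Apply (2.10) with $\sigma_i=2^{-i}\sigma$.

(ii) Fix $v\ge1$. It suffices to obtain separately, up to constants, each of the two terms in the definition of $\Gamma_\Psi$. A single branch with $\sigma_1=\sigma$ gives the first term, by (2.10). If $u<G(2)$, it also gives the second, because $u/G_n(v)\le LG(2)\phi(1)/\phi_n(v)$.

If $u\ge G(2)$, take one branch with $N_1=n$, $v_1=v$ and $\sigma_1=0$, so that $\pi=\delta_o$. Add a state $x$ with $V(x)=u$. From $x$, the chain moves to $(1,1)$ with probability
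$$p:=\min\{1,(S(u)-1)/G_n(v)\}$$
and otherwise to $o$. Then $PV(x)\le S(u)$, so this is still a $\phi$-chain in $\mathcal M(b_0,K_0)$. At time $n$, it is at $(1,n)$ with probability $p$. Hence $\|P^n(x,\cdot)-\pi\|_{\Psi\circ V}\ge p\Psi(v)$. Since $S(u)-1\ge S(u)/2\ge u/(2L)$, this gives the second term.

(iii) On $\{0,1,\dots\}$, take the deterministic chain $k\mapsto(k-1)_+$ with $V(k):=G_k(1)$. It is a $\phi$-chain with $C=\{0\}$. Choose $n_1<n_2<\cdots$ with $\Theta_{n_i}\ge4^i\ell(n_i)$, and put
$$\xi:=\sum_{i\ge1}\frac{2^{-i}}{G_{n_i+1}(1)}(\delta_{n_i+1}-\delta_0)\in\mathcal N.$$
For $n\le n_i$, we have $\phi_n(V(n_i+1-n))=\phi_{n_i+1}(1)$. The series is thus at least $\sum_i2^{-i}\Theta_{n_i}/\ell(n_i+1)$. This is infinite because $\ell(n+1)\le L\ell(n)$. $\square$

REMARK 2. Theorems 2.7 and 2.8 prove the criterion (1.2). They also show that $\Gamma_\Psi$ is the worst-case distance to stationarity, up to constants that do not depend on $n\ge1$, $u$ or $\Psi$. For series, they characterize the possible coefficients of $\|\xi P^n\|_{\phi_n\circ V}$. We do not claim a corresponding characterization for series in each fixed norm $\Psi\circ V$.

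### 2.4. The usual rate functions

We first compare $\phi_n$ with $r_\phi$. Since $(\log r_\phi)'=\phi'\circ H^{-1}$ decreases to zero, $\log r_\phi$ is concave and $\log r_\phi(t)=o(t)$.

LEMMA 2.9. *There is a sequence $t_n\sim n$ such that, for all $n\ge0$ and $v\ge1$,*
$$r_\phi(n+H(v))\le\phi_n(v)\le r_\phi(t_n+H(v)).$$

PROOF. Put $w:=G(v)$ and $z:=\log\{\phi(w)/\phi(v)\}$. The interval $[v,w]$ has length $\phi(w)$. On this interval, $\phi$ lies between its chord and $\phi(w)$. Integrating $1/\phi$ gives
$$1\le H(w)-H(v)\le\frac z{1-e^{-z}}\le1+z,$$
where the fraction is read as $1$ if $z=0$.

Let $t:=H(G_n(v))-H(v)$, so that $\phi_n(v)=r_\phi(t+H(v))$. Summing along the orbit of $v$ and using the concavity of $\log r_\phi$, we get
$$n\le t\le n+\log\frac{r_\phi(t+H(v))}{r_\phi(H(v))}\le n+\log\frac{r_\phi(t)}{r_\phi(0)}.$$
The last logarithm is $o(t)$, so $t\le n+o(n)$ uniformly in $v$. $\square$

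In particular, $r_\phi(n)+\phi\circ V\le\min(h_n,2\phi_n\circ V)$. Theorem 2.7 therefore contains all the conclusions of Theorem 1.1.

*Polynomial and logarithmic rates.* Suppose that $\sup_tr_\phi(2t)/r_\phi(t)<\infty$. This holds for $\phi(v)=av^\alpha$ with $0<\alpha<1$, and when $\phi(v)=a(1+\log v)^\alpha$ for large $v$. Lemma 2.9 then gives
$$\phi_n(v)\asymp r_\phi(n)+\phi(v)$$
uniformly in $n$ and $v$. By Theorem 2.8, Young's inequality loses nothing in this case. If the doubling condition fails, so does this equivalence, as the choice $v=H^{-1}(n)$ shows.

For $\phi(v)=av^\alpha$ and $\Psi(v)=v^p$ with $0\le p\le\alpha$, we have $G_n(v)\asymp v+n^{1/(1-\alpha)}$. For $n\ge1$, the worst-case distance is then
$$\Gamma_\Psi(n,u)\asymp n^{-(\alpha-p)/(1-\alpha)}+u\big(u+n^{1/(1-\alpha)}\big)^{p-1}.$$

*Subexponential rates.* Let $\phi(v)=av/\log^\alpha v$ for large $v$, with $a,\alpha>0$. Put
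$$\gamma:=\frac1{1+\alpha},\qquad\kappa:=(a/\gamma)^\gamma,\qquad q:=\frac1{1-\gamma}.$$
For $0<y<z$ and $t>0$, differentiation shows that

$$\min_{s\ge0}\{z(t+s)^\gamma-ys^\gamma\}=(z^q-y^q)^{1/q}t^\gamma,\tag{2.11}$$

the minimum being attained when $s/(t+s)=(y/z)^q$.

PROPOSITION 2.10. (i) *The optimal total variation rate $\phi_n(1)$ satisfies*
$$\log\{\phi_n(1)/r_\phi(n)\}\sim\tfrac12\gamma\kappa^2n^{2\gamma-1}.$$

(ii) *For $\Psi(v)=v^p$ with $0<p<1$,*
$$\log r^*_\Psi(n)\sim\kappa(1-p^q)^{1/q}n^\gamma.$$

PROOF. Direct integration gives $\log H^{-1}(t)=\kappa t^\gamma+O(1)$. Hence $\log r_\phi(t)\sim\kappa t^\gamma$ and $(\log r_\phi)'(t)\sim\gamma\kappa t^{\gamma-1}$.

(i) Put $v_k:=G_k(1)$. We have $v_k/v_{k-1}\to1$ and $\phi'(v)\sim a/\log^\alpha v$. Thus, uniformly in $s\in[0,1]$,
$$\phi(v_k-s\phi(v_k))=\phi(v_k)\{1-s\phi'(v_k)(1+o(1))\}.$$
Since $v_{k-1}=v_k-\phi(v_k)$, it follows that
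$$H(v_k)-H(v_{k-1})-1\sim\tfrac12\phi'(v_k)\sim\tfrac12\log\frac{\phi(v_k)}{\phi(v_{k-1})}.$$
Summing and using Lemma 2.9, we obtain
$$H(v_n)-n\sim\tfrac12\log\phi_n(1)\sim\tfrac12\kappa n^\gamma.$$
The claim follows by integrating $(\log r_\phi)'$ from $n$ to $H(v_n)$.

(ii) Fix $\epsilon\in(0,1-p)$. There is a constant $c_\epsilon$ such that $|\log r_\phi(t)-\kappa t^\gamma|\le\epsilon\kappa t^\gamma+c_\epsilon$ for all $t\ge0$. Substitute $v=H^{-1}(s)$ in (1.3) and apply Lemma 2.9 and (2.11). This gives
$$\kappa\{(1-\epsilon)^q-p^q\}^{1/q}n^\gamma-O(1)\le\log r^*_\Psi(n)\le\kappa\{(1+\epsilon)^q-p^q\}^{1/q}t_n^\gamma+O(1).$$
Divide by $n^\gamma$, let $n\to\infty$ and then let $\epsilon\to0$. $\square$

By contrast, any rate supplied by Theorem 1.1 for the $V^p$-norm satisfies $r(n)v^p\le c\{r_\phi(n)+\phi(v)\}$ for some constant $c$. Taking $v=H^{-1}(n)$ gives $\log r(n)\le(1-p+o(1))\kappa n^\gamma$. Since $q>1$, we have $(1-p^q)^{1/q}>1-p$.

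## 3. Applications

The gain in the exponent is not confined to the chains of Section 2.3. We first sharpen the rate in one of the models of DFMS, and then show that a classical chain attains the new exponent. Both models are driven by noise of the following kind.

ASSUMPTION 3.1. The vectors $(\varepsilon_n,n\ge1)$ in $\mathbb R^d$ are i.i.d., centered and independent of $\Phi_0$. For some $\beta\in(0,1)$ and $z_0>0$, we have $\mathbb E[e^{z|\varepsilon_1|^\beta}]<\infty$ for all $z<z_0$.

Throughout this section, $0<y<z_0$ and $f(x):=e^{y|x|^\beta}$.

### 3.1. Nonlinear autoregression

Let $\Phi_{n+1}=g(\Phi_n)+\varepsilon_{n+1}$.

ASSUMPTION 3.2. The map $g$ is measurable and locally bounded. For some $\nu>0$ and $\rho\in(\beta,2-\beta)$, we have $|g(x)|\le|x|-\nu|x|^{1-\rho}$ for large $|x|$. The chain is $\psi$-irreducible and aperiodic, and compact sets are petite.

The last requirement holds, for instance, if $\varepsilon_1$ has a continuous positive density.

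THEOREM 3.1. *Under Assumptions 3.1 and 3.2, put $\gamma:=\beta/\rho$ and $q:=1/(1-\gamma)$. Then, for every $x$,*
$$\limsup_nn^{-\gamma}\log\|P^n(x,\cdot)-\pi\|_f\le-(\nu\rho)^\gamma(z_0^q-y^q)^{1/q}.$$

With the same drift functions, Theorem 1.1 gives the smaller constant $z_0-y$ in place of $(z_0^q-y^q)^{1/q}$.

PROOF. The drift computation follows the proof of Theorem 3.3 of DFMS. Fix $z\in(y,z_0)$ and let $V(x):=e^{z|x|^\beta}$, so that $V(u+w)\le V(u)V(w)$. There is a constant $c$ such that, for $|u|\ge2$ and all $w$,
$$|V(u+w)-V(u)-\langle\nabla V(u),w\rangle|\le c|u|^{2\beta-2}V(u)|w|^2V(w).$$
For $|w|\le|u|/2$, this follows from Taylor's formula. For $|w|>|u|/2$, bound the three terms separately and use $1\le2|w|/|u|$.

Taking expectations gives $\mathbb E[V(u+\varepsilon_1)]\le F(|u|)$ for $|u|\ge2$, where $F(t):=e^{zt^\beta}(1+c't^{2\beta-2})$ for some constant $c'$. This expectation is locally bounded in $u$, and $F$ ultimately increases to infinity. Since $2\beta-2<\beta-\rho<0$, we obtain, as $|x|\to\infty$,
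$$PV(x)\le F(|x|-\nu|x|^{1-\rho})=V(x)\{1-(z\beta\nu+o(1))|x|^{\beta-\rho}\}.$$

Fix $\nu'\in(0,\nu)$, and put $\alpha:=\rho/\beta-1$ and $a:=\nu'\beta z^{1/\gamma}$. Define $\phi(v):=av/\log^\alpha v$ above a large threshold, and extend it below the threshold by its tangent line. This function is positive, concave and increasing. Condition $\mathbf D(\phi,V,C)$ holds with $C$ a closed ball, and $\kappa=z(\nu'\rho)^\gamma$.

Apply Theorem 2.7(i) and Proposition 2.10(ii) with $p=y/z$. Then let $\nu'\uparrow\nu$ and $z\uparrow z_0$. $\square$

### 3.2. Reflected random walk

Let $d=1$, $\nu>0$ and $\Phi_{n+1}=(\Phi_n-\nu+\varepsilon_{n+1})_+$ on $[0,\infty)$.

THEOREM 3.2. *Suppose that Assumption 3.1 holds and that $\log\mathbb P(\varepsilon_1>t)\sim-z_0t^\beta$ as $t\to\infty$. With $q:=1/(1-\beta)$,*
$$\lim_nn^{-\beta}\log\|P^n(0,\cdot)-\pi\|_f=-\nu^\beta(z_0^q-y^q)^{1/q}.$$

PROOF. For $x\le m\nu$, we have $P^m(x,\{0\})\ge\mathbb P(\varepsilon_1\le0)^m>0$. The chain is thus $\delta_0$-irreducible and aperiodic, and bounded sets are petite. Since $V(u_+)\le V(u)$, the proof of Theorem 3.1 applies with $\rho=1$. It gives the upper bound and shows that $\pi(f)<\infty$.

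The lower bound comes from a single large jump. By stochastic monotonicity, $P^nf$ is a nondecreasing function, and $P^nf(0)$ increases to $\pi(f)$. For every $x\ge0$, therefore,
$$\begin{aligned}\pi(f)-P^nf(0)&\ge P^{n+1}f(0)-P^nf(0)=\mathbb E_0[P^nf(\Phi_1)-P^nf(0)]\\&\ge\mathbb P(\varepsilon_1>x+\nu)\{P^nf(x)-\pi(f)\}.\end{aligned}$$

Fix $s,\epsilon>0$ and take $x=(\nu+s+\epsilon)n$. We have $\Phi_n\ge\Phi_0-n\nu+\varepsilon_1+\dots+\varepsilon_n$, so the law of large numbers gives $P^nf(x)\ge f(sn)/2$ for large $n$. Hence
$$\liminf_nn^{-\beta}\log\|P^n(0,\cdot)-\pi\|_f\ge ys^\beta-z_0(\nu+s+\epsilon)^\beta.$$
Let $\epsilon\to0$ and optimize over $s$ by (2.11). $\square$
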